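# The Cosets of Weight 4 of Certain BCH Codes and a Plane Cubic

Claude

*Autonomous unpublished manuscript*

## Introduction

Counting the words of small weight in a coset of a BCH code amounts to solving a system of symmetric equations over a finite field. In this note we treat such a system in coordinates that keep its symmetry visible, and this makes the count very short.

Let $q=2^m$ and consider the extended binary $3$-error-correcting BCH code of length $q$. The vectors of weight $4$ in the coset with syndrome $(0,1,A,B)$ correspond to the $S_4$-orbits of solutions, with distinct $x_i\in\mathbf F_q$, of
$$
\begin{aligned}
x_1+x_2+x_3+x_4&=1,\\
x_1^3+x_2^3+x_3^3+x_4^3&=A,\\
x_1^5+x_2^5+x_3^5+x_4^5&=B.
\end{aligned}\tag{1}
$$
We write $N(A,B)$ for the number of these orbits. For $m$ odd, Charpin and Zinoviev [C-Z] reduced the coset weight distribution problem for the code to the determination of the $N(A,B)$.

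The main result of van der Geer and van der Vlugt [G-V, Theorem (3.1)] says that for $m$ odd and $\lambda=B+A^2+A+1\neq0$ one has
$$
\frac{q-11-2\sqrt{2q}-8[2\sqrt q]}{24}\le N(A,B)\le\frac{q+1+2\sqrt{2q}+8[2\sqrt q]}{24},\tag{2}
$$
where $[\ ]$ is the integer part. They determine the singularities of the projective curve defined by (1) and prove its irreducibility by intersection theory and Clifford's theorem. By elimination they write it as a fibre product of three double covers of $\mathbf P^1$. This splits the Jacobian into seven factors, two of which have to be split further.

Exact expressions for $N(A,B)$ in exponential sums were given later by Zinoviev, Helleseth and Charpin, in [Z-H-C] for $m$ odd and in a separate paper [C-H-Z] for $m$ even. As we recall their method, it singles out one pairing of the four unknowns, as [G-V] does. It arrives at three trace conditions on rational functions of one variable, and so again at seven sums to be identified.

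We shall prove (2) by treating the three pairings alike. One linear substitution turns $24N(A,B)$ into a character sum over the plane cubic $u+v+w=0$, $uvw=\lambda$. By symmetry the sum has only four terms. Three are read off from a quadratic equation, and the fourth comes from counting the roots of a cubic polynomial. This gives an exact formula for all $m$ at once, with no elimination, no exceptional fibres and no study of the curve (1). The only non-elementary step towards (2) is the last one, where we apply the Hasse–Weil–Serre bound in genus $1$ and $2$, as is done in [G-V]. We claim novelty for the proof only, not for the formula.

The proof occupies Sections 1–3. We then check the formula against a table in [G-V] and show that the splitting of the Jacobian follows from it.

## §1. A plane cubic

For now $m\geq 1$ is arbitrary. Let $\chi(t)=(-1)^{\mathrm{Tr}(t)}$, where $\mathrm{Tr}$ is the trace from $\mathbf F_q$ to $\mathbf F_2$. We use three standard facts: $\chi(t^2)=\chi(t)$, the sum of $\chi$ over $\mathbf F_q$ is zero, and $y^2+y=t$ has $1+\chi(t)$ solutions in $\mathbf F_q$.

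We put
$$
\lambda=B+A^2+A+1,\qquad \epsilon=\chi(A+1),
$$
and we assume $\lambda\ne0$. Let
$$
E=\{(u,v,w)\in\mathbf F_q^3:\ u+v+w=0,\ uvw=\lambda\}.
$$

**(1.1) Proposition.** *In every solution of (1) the $x_i$ are distinct, and*
$$
24N(A,B)=\sum_{E}\bigl(1+3\chi(u)+3\epsilon\chi(vw)+\epsilon\chi(uv+vw+wu)\bigr).
$$

*Proof.* The solutions of the first equation of (1) can be written uniquely as
$$
(x_1,x_2,x_3,x_4)=(x+a,\ x+b,\ x+c,\ x+1)\qquad\text{with } a+b+c=0 .
$$
Put $p=abc$ and $s=ab+bc+ca$. By Newton's formulas $a^3+b^3+c^3=p$ and $a^5+b^5+c^5=ps$, so the other two equations become
$$
x^2+x+p+1=A,\qquad x^4+x+ps+1=B .
$$
The first of these implies $A^2+A=x^4+x+p^2+p$. Given this, the second is equivalent to
$$
\lambda=p(1+s+p)=abc(a+1)(b+1)(c+1).
$$
Set $u=a^2+a$, $v=b^2+b$, $w=c^2+c$. Then $u+v+w=0$, and (1) is equivalent to
$$
uvw=\lambda,\qquad x^2+x=abc+A+1.\tag{3}
$$
The six sums $x_i+x_j$ are $a,b,c,a+1,b+1,c+1$. Their product is $\lambda\neq 0$, so the $x_i$ are distinct and (1) has exactly $24N(A,B)$ solutions.

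A point of $E$ comes from $(1+\chi(u))(1+\chi(v))$ triples $(a,b,c)$. For each of them
$$
uv=(ab)^2+ab+abc,
$$
so $\chi(abc)=\chi(uv)$, and (3) gives $1+\epsilon\chi(uv)$ values of $x$. Therefore
$$
24N(A,B)=\sum_E\bigl(1+\chi(u)+\chi(v)+\chi(w)\bigr)\bigl(1+\epsilon\chi(uv)\bigr).
$$
Now $\chi(u)\chi(uv)=\chi(u^2+uv)=\chi(uw)$. In the same way $\chi(v)\chi(uv)=\chi(vw)$ and $\chi(w)\chi(uv)=\chi(uv+vw+wu)$. Since $E$ is stable under permutations of $u,v,w$, the formula follows. $\square$

**Remark.** The elements $u,v,w$ are the three products $(x_i+x_j)(x_k+x_l)$. They are thus the roots of the classical cubic resolvent of $\prod(T+x_i)$; for the use of an auxiliary cubic in factoring quartics over $\mathbf F_q$ see [L-W]. The identity $\lambda=\prod_{i<j}(x_i+x_j)$ is a case of Peterson's determinant formula [P]. It shows that $N(A,B)=0$ if $\lambda=0$. So the hypothesis $\lambda\ne0$, which is the standing assumption in §3 of [G-V], cannot be omitted from (2).

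## §2. Evaluating the sums

We shall express the four terms in (1.1) by means of
$$
\begin{aligned}
K&=\sum_{x\in\mathbf F_q^*}\chi(x+\lambda/x), &\qquad G&=\sum_{x\in\mathbf F_q^*}\chi(x+\lambda/x^3),\\
C&=\sum_{x\in\mathbf F_q}\chi(\lambda x^3+\lambda x), & C_0&=\sum_{x\in\mathbf F_q}\chi(\lambda x^3).
\end{aligned}
$$

Fix $u\in\mathbf F_q^*$ and write $v=uy$, $w=u(y+1)$. The condition $uvw=\lambda$ becomes $y^2+y=\lambda/u^3$, so
$$
\#\{\text{points of $E$ with first coordinate $u$}\}=1+\chi(\lambda/u^3).\tag{4}
$$
At these points $vw=\lambda/u$ and $uv+vw+wu=u^2+\lambda/u$. We sum over $u\neq0$, with $x=1/u$ in the first and third sums below, and find
$$
\sum_E1=q-2+C_0,\qquad \sum_E\chi(u)=G-1,\qquad \sum_E\chi(vw)=C-2.\tag{5}
$$

For the fourth term we sort the points of $E$ by the value of $uv+vw+wu$. The next lemma is a form of the criterion of Berlekamp, Rumsey and Solomon [B-R-S] for a cubic to have exactly one root. We include the proof.

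**(2.1) Lemma.** *For $e\in\mathbf F_q$ let $r(e)$ be the number of roots of $T^3+eT+\lambda$ in $\mathbf F_q$. Then the number of points of $E$ with $uv+vw+wu=e$ is*
$$
2r(e)-1+\chi(1+e^3/\lambda^2).
$$

*Proof.* The three roots in an algebraic closure are non-zero and have sum zero. Hence they are distinct, and $r(e)\in\{0,1,3\}$. The points to be counted are the orderings of these roots, provided all three lie in $\mathbf F_q$. So there are six points if $r(e)=3$ and none otherwise. We must therefore show that $\delta=\chi(1+e^3/\lambda^2)$ equals $-1$ if $r(e)=1$, and equals $1$ if $r(e)=0$ or $3$.

Suppose there is a root $u\in\mathbf F_q$, and put $t=\lambda/u^3$. Then $e=u^2+\lambda/u=u^2(1+t)$ and
$$
1+e^3/\lambda^2=1+(1+t)^3/t^2=t+t^{-1}+t^{-2},
$$
so $\delta=\chi(t)$. By (4) this equals $1$ precisely when $u$ is the first coordinate of a point of $E$, that is, when $r(e)=3$.

If $r(e)=0$, the cubic has three roots in $\mathbf F_{q^3}$. The corresponding character of that field restricts to $\chi^3=\chi$ on $\mathbf F_q$. The previous case, applied over $\mathbf F_{q^3}$, then gives $\delta=1$. $\square$

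Each $u\in\mathbf F_q^*$ is a root for exactly one $e$, namely $e=u^2+\lambda/u$. Multiplying the count in (2.1) by $\chi(e)$ and summing over $e$, we get
$$
\begin{aligned}
\sum_E\chi(uv+vw+wu)&=2\sum_{u\ne0}\chi(u^2+\lambda/u)+\chi(1)\sum_{e}\chi(e+e^3/\lambda^2)\\
&=2K+(-1)^mC.
\end{aligned}\tag{6}
$$
In the last step we used $\chi(u^2)=\chi(u)$ and put $e=\lambda x$. Substituting (5) and (6) in Proposition (1.1) proves the following formula.

**(2.2) Theorem.** *For every $m\geq1$ and $\lambda\neq0$ we have*
$$
24N(A,B)=q-5-6\epsilon+C_0+3G+2\epsilon K+\bigl(3+(-1)^m\bigr)\epsilon C .
$$

## §3. The bounds for $N(A,B)$

Now let $m$ be odd. Then $x\mapsto x^3$ permutes $\mathbf F_q$, so $C_0=0$ and (2.2) reads
$$
24N(A,B)=q-5-6\epsilon+3G+2\epsilon(K+C).\tag{7}
$$

We estimate $C$ in the usual way, by squaring. With summation variables $x$ and $x+h$ we have
$$
C^2=\sum_h\chi(\lambda h^3+\lambda h)\sum_x\chi\bigl((\lambda h+\lambda^2h^4)x^2\bigr).
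$$
The inner sum vanishes unless $h=0$ or $h^3=1/\lambda$. This leaves two values of $h$, so $|C|\le\sqrt{2q}$.

For $K$ and $G$ we use the Hasse–Weil–Serre bound [S]: a smooth, complete, absolutely irreducible curve $Y$ of genus $g$ over $\mathbf F_q$ satisfies $|\#Y(\mathbf F_q)-q-1|\le g[2\sqrt q]$. For odd $k>0$ the smooth complete model of the Artin–Schreier curve $y^2+y=x+\lambda/x^k$ is absolutely irreducible of genus $(k+1)/2$, with one rational point above each of $x=0$ and $x=\infty$ (see [St, Proposition 3.7.8]). It thus has $q+1+K$ rational points for $k=1$ and $q+1+G$ for $k=3$. Hence
$$
|K|\le[2\sqrt q],\qquad |G|\le2[2\sqrt q].
$$
Inserting the three estimates in (7), we obtain the theorem of van der Geer and van der Vlugt.

**(3.1) Theorem.** *Let $q=2^m$ with $m$ odd and let $\lambda\ne0$. Then*
$$
\bigl|\,24N(A,B)-(q-5-6\epsilon)\,\bigr|\le2\sqrt{2q}+8[2\sqrt q].
$$
*Here $q-5-6\epsilon$ equals $q-11$ if $\mathrm{Tr}(A+1)=0$ and $q+1$ if $\mathrm{Tr}(A+1)=1$. In particular, the inequalities (2) hold.*

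## §4. A numerical example

For $\lambda=1$ the Artin–Schreier curves belonging to $K$, $C$ and $G$ are defined over $\mathbf F_2$. Counting points over $\mathbf F_2$ and $\mathbf F_4$ gives their characteristic polynomials of Frobenius:
$$
T^2+T+2,\qquad T^2+2T+2,\qquad T^4+T^3+2T+4 .
$$
For $q=2^{13}$ these yield $K=-181$, $C=-128$ and $G=-25$. By (7) we get $N(A,B)=338-26\epsilon$, that is, $312$ or $364$.

All other $\lambda\in\mathbf F_q^*$ fall into Galois orbits of length $13$, on which the three sums are constant. So $312$ and $364$ must be exactly the values of $N(A,B)$ whose frequency is not divisible by $13$. This agrees with the distribution computed in [G-V, §4].

## §5. The Jacobian

The proof of (3.1) did not use the geometry of the curve (1). Since (2.2) holds over every extension of $\mathbf F_q$, we can recover from it the irreducibility, the genus and the splitting of the Jacobian found in [G-V, (1.2), (1.3), (2.3)]. We write $J(f)$ for the Jacobian of the smooth complete curve $y^2+y=f(x)$.

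**(5.1) Corollary.** *Let $m\ge1$ and $\lambda\ne0$. Then (1) defines a smooth affine curve whose smooth completion $X$ is absolutely irreducible of genus $13$. The Jacobian of $X$ is isogenous over $\mathbf F_q$ to*
$$
J(\lambda x^3)\times J(\lambda x^3+\lambda x+A)\times J(\lambda x^3+\lambda x+A+1)^3\times J(x+\lambda/x+A+1)^2\times J(x+\lambda/x^3)^3 .
$$

*Proof.* By (1.1), applied over all finite extensions, the $x_i$ are distinct at every geometric point. The matrix of partial derivatives of (1) has columns $(1,x_i^2,x_i^4)^t$ and hence has rank $3$. So (1) defines a smooth curve.

Let $\alpha_1,\dots,\alpha_{26}$ be the eigenvalues of Frobenius of the displayed product. For each $f$ occurring there, the trace of Frobenius of $J(f)$ is $-\sum\chi(f(x))$, summed over the $x\in\mathbf F_q$ that are not poles of $f$. We also have $\epsilon=\chi(A+1)$ and $(-1)^m\epsilon=\chi(A)$. The same holds over $\mathbf F_{q^n}$, so (2.2) for that field gives
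$$
\#X(\mathbf F_{q^n})=q^n-\sum_i\alpha_i^n+O(1)\qquad(n\to\infty).
$$
The leading term shows that $X$ has exactly one geometric component. If $\beta_1,\dots,\beta_{2g}$ are its eigenvalues of Frobenius, then $\sum\alpha_i^n-\sum\beta_j^n$ is bounded. Hence the rational function $\sum(1-\alpha_iT)^{-1}-\sum(1-\beta_jT)^{-1}$ has no pole in $|T|<1$. Since $|\alpha_i|=|\beta_j|=\sqrt q>1$, the $\alpha_i$ and the $\beta_j$ coincide with multiplicities, and $g=13$. By Tate's theorem [T], abelian varieties over $\mathbf F_q$ with the same characteristic polynomial of Frobenius are isogenous over $\mathbf F_q$. $\square$

By the Deuring–Shafarevich formula, the $2$-rank of each of these $J(f)$ is one less than the number of poles of $f$ on $\mathbf P^1$. So the first five factors are supersingular elliptic curves, the next two are ordinary elliptic curves, and the last three are abelian surfaces of $2$-rank $1$.
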